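\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}
\title[Global stabilization in the DFC theory]{Global stabilization of cycles in the delayed feedback control theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delayed feedback control (DFC) with many delays can stabilize locally the cycles of any length $T$ with arbitrarily large negative multipliers. We ask whether it can make \emph{every} trajectory of every $L$-Lipschitz interval map converge to a $T$-periodic orbit. For controls with non-negative coefficients this is possible for all $L$ if and only if $T\le2$. With $n$ delayed values of the map, the largest $L$ is $(2+o(1))n$ for $T=1$ and $n^{1/2+o(1)}$ for $T=2$. For $T\ge3$ every control, with any number of delays, creates a stable spurious cycle for some map with $L\le\max(2,C^{1/T})$, where $C$ is an absolute constant.
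\end{abstract}
\maketitle

\section{Introduction}

A function with bounded spectrum cannot change quickly. The sharp form of this principle is Bernstein's inequality \cite[Theorem 11.1.2]{Bo}: if $E$ is an entire function of exponential type at most $1$, then
\begin{equation}\label{bern}
\sup_{\mathbb R}|E'|\le\sup_{\mathbb R}|E|.
\end{equation}
Equality holds for $E(\zeta)=e^{i\zeta}$.

A classical fact of a different nature is Bendixson's criterion \cite{Be}: a vector field of negative divergence in the plane has no closed orbits. It rests on Green's formula and fails in three dimensions.

We show that these two facts govern the global behavior of interval maps under delayed feedback. The inequality \eqref{bern} gives the asymptotically exact memory needed to drive all trajectories to equilibria. A quantitative form of Bendixson's criterion gives controls which drive all trajectories to orbits of period two. For every period $T\ge3$ we prove that no amount of memory is sufficient. The linearized problem does not detect this obstruction.

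\section{Global stabilization and spurious cycles}

Let $f$ be a continuous map of a compact interval $I$ into itself. A \emph{control of period $T$} replaces the system $x_k=f(x_{k-1})$ by the closed-loop system
\begin{equation}\label{loop}
x_k=\sum_{j=1}^n a_jf(x_{k-1-(j-1)T})+\sum_{j=1}^n b_jx_{k-jT},
\end{equation}
where
$$
a_j\ge0,\qquad b_j\ge0,\qquad \sum a_j>0,\qquad \sum(a_j+b_j)=1.
$$
We call the control \emph{pure} if all $b_j$ vanish. Pure controls were optimized by Dmitrishin, Khamitova, Korenovskyi and Stokolos \cite{DKKS}; see also \cite{DHKKS}. The case $n=1$ is due to Morg\"ul \cite{Mo}. The general form, with these sign conditions, comes from \cite{DSSF}. The sign conditions keep the trajectories in $I$, and they are assumed throughout.

The $T$-periodic solutions of \eqref{loop} are exactly the orbits of $f$ with $x_{k+T}=x_k$. Any other periodic solution will be called a \emph{spurious cycle}. We say that a control is \emph{global} for $f$ if, for all initial data in $I$, the trajectory of \eqref{loop} converges to a $T$-periodic solution.

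In the local theory all periods behave alike. One looks for a pure control which stabilizes the $T$-cycles with multipliers in $(-\mu,-1)$. The supremum of the possible $\mu$ is $\cot^2\frac{\pi}{2(n+1)}$ for $T=1$ and $n^2$ for $T=2$ \cite{DKKS,DHKKS}. Solyanik \cite{So} showed that its order is $n^2$ for each fixed $T$; explicit coefficients are studied in \cite{DST}. Morg\"ul's control covers only a bounded range of multipliers when $T\ge3$ \cite[\S2.3]{DSSF}, but additional delays remove this linear restriction.

Problems 4 and 5 of \cite{DKKS} ask for the domains of attraction of the stabilized cycles and for the stable cycles of other lengths. The method is meant for maps about which only a bound on the derivative is known, so we take these problems in their robust form.
\medskip

{\bf Problem 1.} Find the supremum $L_n(T)$ of the numbers $L$ for which some pure control of period $T$ with $n$ coefficients is global for all $L$-Lipschitz maps.
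\medskip

{\bf Problem 2.} Given $T$ and $L$, decide whether some control \eqref{loop} has no stable spurious cycle for any $L$-Lipschitz map.
\medskip

Several global results are known for period one. Hillam \cite{Hi} proved that $x_k=\varepsilon f(x_{k-1})+(1-\varepsilon)x_{k-1}$ always converges when $\varepsilon=1/(L+1)$. Braverman and Rodkina \cite{BR} treat several equilibria, and cycles by pulses of such a control. Marcus and Westervelt \cite{MW} showed that averaging over $n$ steps makes symmetric sigmoid networks converge if the gain is below a multiple of $n$. We know of no earlier result on Problems 1 and 2 for $T\ge2$.

The multipliers of an $L$-Lipschitz map are at most $L^T$ in modulus, so the local theory suggests $L_n(T)^T\asymp n^2$. This turns out to be false for every $T$.

\begin{theorem}\label{main}
{\rm(a)} $2n-5\le L_n(1)\le(2+o(1))n$ for $n\ge8$.

{\rm(b)} $\left(\frac12-o(1)\right)n/\log n\le L_n(2)^2\le(4+o(1))n$.

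{\rm(c)} There is an absolute constant $C$ with the following property. For every $T\ge3$, every $n$ and every control \eqref{loop}, there is a $C^\infty$ map $f$ of an interval into itself with
$$
|f'|\le\max(2,C^{1/T})
$$
for which \eqref{loop} has an asymptotically stable spurious cycle. In particular, $L_n(T)\le\max(2,C^{1/T})$ for all $n$.
\end{theorem}

The upper bounds in (a) and (b) also come from stable spurious cycles. The three parts follow from Theorems \ref{one}, \ref{two} and \ref{three} of Section 5.

\section{Construction of the objective function}

We separate the linear part of \eqref{loop}:
\begin{equation}\label{lin}
x_k=\sum_{j=1}^n a_jy_{k-1-(j-1)T}+\sum_{j=1}^n b_jx_{k-jT}.
\end{equation}
A \emph{test pair} is a pair of periodic sequences $x,y$ satisfying \eqref{lin} such that $x$ is not $T$-periodic and, for some $L_1,\dots,L_T>0$,
$$
|y_k-y_l|\le L_i|x_k-x_l|\qquad\text{whenever } k\equiv l\equiv i\pmod T.
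$$
The product $L_1\cdots L_T$ is its \emph{gain}. Our objective function $\Gamma$ assigns to a control the infimum of the gains of its test pairs.

\begin{lemma}\label{real}
Let $L^T>\Gamma$, and suppose that $L\ge2$ or $T=1$. Then \eqref{loop} has an asymptotically stable spurious cycle for some $C^\infty$ map $f$ of an interval into itself with $|f'|\le L$.
\end{lemma}

\begin{proof}
Take a test pair of gain less than $L^T$. The relation \eqref{lin} survives if one affine map is applied to all $x_k$ with $k\equiv i$ and to all $y_k$ with $k\equiv i-1$. After rescaling the residue classes we may thus assume that $L_1=\dots=L_T<L$.

If $T>1$, we also separate the classes. The map $\frac74\min(x,1-x)$ has a $3$-cycle, and hence a cycle $(p_k)$ of exact length $T$ \cite{LY}. Replace $x_k$ by $p_k+\varepsilon x_k$ and $y_k$ by $p_{k+1}+\varepsilon y_k$, with $\varepsilon>0$ small.

Now $x_k\mapsto y_k$ is a function on a finite set with Lipschitz constant less than $L$. Join the consecutive points of its graph by smooth monotone arcs which are horizontal near their ends and have slope at most $L$ in modulus, and continue by constants. The resulting $f$ maps a large interval into itself, and $x$ is a spurious cycle. Since $f$ is constant near each $x_k$, small deviations from the cycle obey $e_k=\sum b_je_{k-jT}$. They decay exponentially because $\sum b_j<1$.
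\end{proof}

Put
$$
\Phi(z)=\frac{\sum a_jz^{1+(j-1)T}}{1-\sum b_jz^{jT}},\qquad F(z^T)=\Phi(z)^T.
$$
The functions $\Phi$ and $F(z)=\sum F_jz^j$ are analytic on the closed unit disc and vanish at $0$. Their Taylor coefficients are non-negative and have sum $1$. For a pure control, $F(z)=z(\sum a_jz^{j-1})^T$ is the polynomial of \cite{DKKS}.

A periodic sequence $y$ on one residue class determines, through \eqref{lin}, a unique periodic sequence $x$ on the next class. Prescribe $y_{mT}$ and set $y_k=x_k$ for $T\nmid k$. Going once around the classes gives
\begin{equation}\label{scalar}
x_{mT}=\sum_{j\ge1}F_j\,y_{(m-j)T}.
\end{equation}
So a non-constant periodic solution of \eqref{scalar}, in which $y_{mT}$ is an $L$-Lipschitz function of $x_{mT}$, yields a test pair of gain $L$. The next lemma applies this to sinusoids. It is a variant of the construction of Seiler and Carrasco \cite{SC}.

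\begin{lemma}\label{sin}
{\rm(a)} Let $t=2\pi p/N$ with $p$ and $N\ge2$ coprime, let $1/F(e^{it})=u+iv$ be finite, and let $\phi,\phi'>0$, $\phi+\phi'=\pi/N$. Then \eqref{scalar} has a non-constant periodic solution in which $y_{mT}$ is a function of $x_{mT}$ with all difference quotients between $u-v\cot\phi$ and $u+v\cot\phi'$.

{\rm(b)} If $|z|=1$, $z\ne1$ and $F(z)$ is real, then $\Gamma|F(z)|\le1$.

{\rm(c)} $\Gamma\le1+4F'(1)$.
\end{lemma}

\begin{proof}
Take $x_{mT}=\cos(mt+\phi)$ and $y_{mT}=u\cos(mt+\phi)+v\sin(mt+\phi)$. Then \eqref{scalar} holds, and
$$
y_{mT}-y_{lT}=\left(u-v\cot\left(\phi+\tfrac{(m+l)t}2\right)\right)(x_{mT}-x_{lT}).
$$
The angle belongs to $\phi+\frac\pi N\mathbb Z$, which proves (a). In particular,
$$
\Gamma\le|u|+|v|\cot\frac{\pi}{2N}.
$$

In (b) we may assume $F(z)\ne0$. If $z$ is a root of unity, take $e^{it}=z$. Otherwise Dirichlet's theorem gives $e^{it}=z+O(N^{-2})$ with $N\to\infty$. Then $u\to1/F(z)$ and $v=O(N^{-2})$, and (b) follows. For (c), take $p=1$ and let $N\to\infty$.
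\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{conv}
A trajectory of \eqref{loop} with $x_k-x_{k-T}\to0$ converges to a $T$-periodic solution.
\end{lemma}

\begin{proof}
By \eqref{loop}, $x_k-f(x_{k-1})\to0$. Hence the limit set of $(x_{mT})$ is an interval $A$ of fixed points of the iterate $f^{(T)}$. Suppose that $A$ is not a point, and choose a non-degenerate closed interval $A'\subsetneq A$. Each $f^{(k)}$ is injective on $A'$, so it maps the midpoint of $A'$ to an interior point of $f^{(k)}(A')$. Therefore $x_k\in f^{(k)}(A')$ for some $nT$ consecutive values of $k$. By \eqref{loop} and convexity this remains true for all later $k$. Thus $A\subset A'$, a contradiction.
\end{proof}

We say that $f$ has \emph{slopes in} $[-\mu,\nu]$ if all its difference quotients lie in this interval. The following is a frequency criterion of the classical type \cite{OY}, written as a bound for one polynomial. It does not require the equilibrium to be unique.

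\begin{lemma}\label{freq}
Consider a pure control of period $1$. Let $\mu,\nu>0$, $c=\mu/(\mu+\nu)$ and
\begin{equation}\label{Q}
Q(z)=1-(1-c)(1-z)(1+\mu F(z)).
\end{equation}
If $|Q|\le1$ on the unit circle and $0<\theta<1$, then the control is global for all maps with slopes in $[-\theta\mu,\theta\nu]$.
\end{lemma}

\begin{proof}
Put $\lambda=\theta\mu\nu/(\mu+\nu)$. For $y=f(x)$ and $y'=f(x')$ we claim that
\begin{equation}\label{energy}
cy^2+(1-c)y'^2-\bigl(cy+(1-c)y'-\lambda(x-x')\bigr)^2\le2\lambda\int_{x'}^xf.
\end{equation}
The inequality does not change if we pass to $-f(-x)$ or add a constant to $f$. So assume $x>x'$ and $y'=0$. The graph of $f$ lies above the broken line from $(x',0)$ to $(x,y)$ which has slope $-\theta\mu=-\lambda/(1-c)$ on a length $\alpha$ and then slope $\theta\nu=\lambda/c$ on a length $\beta$. For this broken line both sides of \eqref{energy} equal
$$
\lambda^2\left(\frac{\beta^2}c-\frac{\alpha^2+2\alpha\beta}{1-c}\right),
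$$
which proves the claim.

Now take $x=x_k$, $x'=x_{k-1}$, write $y_k=f(x_k)$, and let $z$ act on sequences as the unit delay. The expression in the large parentheses in \eqref{energy} is $(Q_\theta y)_k$, where
$$
Q_\theta=\theta Q+(1-\theta)(c+(1-c)z).
$$
By convexity, $|Q_\theta|^2\le1-(1-\theta)c(1-c)|1-z|^2$ on the circle. Apply Parseval's identity to the sequence $y$ truncated to $[1,N]$, and sum \eqref{energy}. The integrals telescope, so
$$
(1-\theta)c(1-c)\sum_{k\le N}(y_k-y_{k-1})^2\le\sum_{k\le N}\bigl(y_k^2-(Q_\theta y)_k^2\bigr)+O(1)\le O(1).
$$
Hence $y_k-y_{k-1}\to0$. Then $x_k-x_{k-1}\to0$, and Lemma \ref{conv} applies.
\end{proof}

The next lemma is Bendixson's argument, made quantitative so that it applies to curves which only approximately follow the field.

\begin{lemma}\label{green}
Let $f$ be $L$-Lipschitz and $V(s,t)=(f(t)-s,\ f(s)-t)$. Every closed polygonal path $\gamma$ in $I^2$ satisfies
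$$
\int\bigl(V(\gamma)\cdot\dot\gamma-L\,|\det(V(\gamma),\dot\gamma)|\bigr)\,d\tau\le0.
$$
\end{lemma}

\begin{proof}
We have $\operatorname{div}V=-2$ and $|\operatorname{curl}V|\le2L$ almost everywhere. If $\gamma$ is simple and encloses the area $S$, Green's formula gives
$$
\int V\cdot\dot\gamma\le2LS,\qquad\left|\int\det(V,\dot\gamma)\right|=2S,
$$
and the inequality follows. After subdivision, an arbitrary $\gamma$ is a closed walk in a finite plane graph. Such a walk splits into simple cycles and edges traversed once in each direction. Each of these makes a non-positive contribution.
\end{proof}

The last lemma concerns the random walk $Z_m=X_1+\dots+X_m$, $Z_0=0$, whose steps are independent and have the generating function $\Phi$. Note that $X_i\ge1$, $Z_m\equiv m\pmod T$ and $\E z^{Z_T}=F(z^T)$. From now on
$$
\delta=10^{-8},\qquad q=\delta^6.
$$

\begin{lemma}\label{walk}
Let $\Gamma>1/\delta$. Then there is an integer $h\ge1$ with $\Prob(Z_T\le h)\ge\delta$ such that, for each integer $m\in[T/5,T]$ and each $s\ge0$, the event
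$$
G=\{Z_{lT}\le s\ \text{ and }\ Z_{lT+m}>s+3h\ \text{ for some }l\ge0\}
$$
has probability at least $q$.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be the least integers with $\Prob(Z_T\le h)\ge\delta$ and $\Prob(Z_T\le h')\ge2\delta$. Then $\Prob(h\le Z_T\le h')\ge\delta$ and $\Prob(Z_T<h')<2\delta$.

We first show that much longer steps are common. By Lemma \ref{sin}(b), $F$ omits the ray $(-\infty,-\delta]$ on the circle. By the argument principle all points of the ray have the same number of preimages in the disc. This number is zero, since $|F|\le1$. Thus $U(z)=\sqrt{\delta+F(z^T)}$ has positive real part in the disc, and Harnack's inequality gives
$$
\frac{U(e^{-\alpha})}{U(e^{-1000\alpha})}\le\frac{\tanh500\alpha}{\tanh(\alpha/2)}\le1000,\qquad\alpha>0.
$$
For $\alpha=1/(40h')$ we obtain
$$
e^{-1}\Prob(Z_T\le40h')\le10^6(3\delta+e^{-25})<0.04.
$$
Hence $\Prob(Z_T>40h')\ge\frac12$. Since $Z_T\le Z_{5m}$, it follows that $\Prob(Z_m>8h')\ge\frac1{10}$. This settles the case $s<5h'$, with $l=0$.

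Let $s\ge5h'$. We insert short steps into the walk to adjust the index at which it passes $s$. For $p=0,m,2m,\dots$ let $G_p$ be the event that $G$ holds with $p\le lT\le p+5T$. The index $l$ is unique on $G$, so $\sum_p\Prob(G_p)\le26\,\Prob(G)$. Take two more independent copies $Z'$, $Z''$ of the walk, and let $A_p$ be the event
\begin{gather*}
Z_p\le s-5h'<Z_{p+m},\qquad Z''_m>8h',\\
h\le Z'_{iT}-Z'_{(i-1)T}\le h'\quad(i=1,\dots,5).
\end{gather*}
Then $\sum_p\Prob(A_p)\ge\delta^5/10$.

For fixed $j$ form a new walk from the first $p$ steps of $Z$, the first $j$ steps of $Z'$, the next $m$ steps of $Z$, and then all steps of $Z''$. It has the law of $Z$. Choose $j_1\in[0,T)$ with $T\mid p+j_1+m$, and $j_2\in[4T,5T)$ with $T\mid p+j_2$. Suppose that $A_p$ occurs. If $Z_{p+m}+Z'_T\le s$, the walk with $j=j_1$ satisfies $G_p$, with $lT=p+j_1+m$. Otherwise
$$
Z_p+Z'_{j_2}\le s,\qquad Z_{p+m}+Z'_{j_2}>s+3h,
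$$
so the walk with $j=j_2$ satisfies $G_p$, with $lT=p+j_2$. Therefore $\Prob(A_p)\le2\Prob(G_p)$, and $\Prob(G)\ge\delta^5/520\ge q$.
\end{proof}

\section{Solution of the problems}

\subsection{$T=1$ case}

\begin{theorem}\label{one}
Consider pure controls of period $1$ with $n$ coefficients.

{\rm(i)} The control $a_1=\dots=a_n=1/n$ is global for all maps with slopes in $[-\mu,\nu]$, whenever $\mu<n$ and $\nu<\infty$.

{\rm(ii)} Let $d$ be an integer, $1\le d\le(n+1)/3$, and let
$$
\mu=\frac{(n+1-d)(d+3)}3-1,\qquad\nu=\frac{3\mu}d.
$$
There is a control which is global for all maps with slopes in $[-\theta\mu,\theta\nu]$, for every $\theta\in(0,1)$.

{\rm(iii)} Let $\lambda>1$, $n\ge n_0(\lambda)$, and let $\mu,\nu>0$ satisfy $\mu\nu/(\mu+\nu)\ge\lambda n$. Then every control has an asymptotically stable spurious cycle for some smooth map with slopes in $[-\mu,\nu]$.
\end{theorem}

Theorem \ref{main}(a) follows by taking $d=3$ in (ii) and $\mu=\nu$ in (iii).

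\begin{proof}
(i) For equal coefficients, $\mu=n$ and any $\nu$, the polynomial \eqref{Q} is $c+(1-c)z^{n+1}$. So Lemma \ref{freq} applies.

(ii) Here $c=d/(d+3)$. Put
$$
\beta_j=\binom{d+2-j}2\Big/\binom{d+2}3\quad(0\le j\le d),\qquad\beta_j=0\quad(j>d),
$$
and $B(z)=\sum_{j\ge1}\beta_jz^j$. Then $B(1)=1$ and $1+\beta_0=1/c$. The differences $\beta_j-\beta_{j+1}$ are proportional to $(d+1-j)_+$. Hence the sequence
$$
e_j=\sum_{i\ge1}\beta_i(\beta_j-\beta_{i+j}),\qquad j\ge0,
$$
is non-negative and convex, and vanishes for $j>d$. Two summations by parts express $R(z)=c\sum_{|j|\le d}e_{|j|}z^j$ as a combination of Fej\'er kernels with non-negative weights. So $R\ge0$ on the circle. Expanding $|1-B|^2$ shows that $R=1-c|1-B|^2$ there.

Let $M=n+1-d\ge2d$ and
$$
Q(z)=c(1-B(z))^2+z^MR(z).
$$
This is a polynomial of degree at most $n+1$. It satisfies $|Q|\le1$ on the circle, $Q(0)=c$, $Q(1)=1$ and $Q'(1)=M=(1-c)(1+\mu)$. Therefore \eqref{Q} defines a polynomial $F$ of degree at most $n$ with $F(0)=0$ and $F(1)=1$.

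It remains to check the signs of the coefficients. We have
$$
(1-c)(1+\mu F)=\frac{1-z^MR}{1-z}-c\,\frac{(1-B)^2}{1-z}.
$$
The coefficients of the first fraction are non-negative, and equal to $1$ for $j<d$. Those of the second fraction do not exceed the coefficients of $(1-B)/(1-z)$, which lie in $[0,1]$ and vanish for $j\ge d$. Thus $F_j\ge0$, and Lemma \ref{freq} applies to $a_j=F_j$.

(iii) Suppose that the statement fails for a sequence of controls with $n\to\infty$; the polynomial $F$ and the numbers $\mu,\nu>n$ depend on $n$. By the interpolation in Lemma \ref{real}, no test pair has all its difference quotients in $(-\mu,\nu)$. In particular $\Gamma\ge n$. Along a subsequence, locally uniformly in $\mathbb C$,
$$
F(e^{i\zeta/n})\to H(\zeta)=\int_0^1e^{i\zeta s}\,d\rho(s),
$$
where $\rho$ is a probability measure.

Fix $\omega>0$ with $H(\omega)\ne0$. Use Lemma \ref{sin}(a) with $p=1$ and $N=\lceil2\pi n/\omega\rceil$, so that $u+iv\to1/H(\omega)$. Split $\pi/N$ into parts $\phi,\phi'$ in the ratio $\nu:\mu$ if $v\ge0$, and $\mu:\nu$ otherwise. Since $\cot\phi\le1/\phi$, the difference quotients lie in $[u-\chi\mu,\,u+\chi\nu]$, where
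$$
\chi=\frac{N|v|}{\pi\lambda n}\to\frac2{\lambda\omega}\left|\Im\frac1{H(\omega)}\right|.
$$
The limit must therefore be at least $1$. Thus
\begin{equation}\label{H}
\lambda\omega|H(\omega)|^2\le2|\Im H(\omega)|\qquad\text{for all }\omega>0.
\end{equation}
In particular, $H$ is not constant.

Next we determine the sign of $\Im H$. Let $s$ be real and $|s|>1/n$. By Lemma \ref{sin}(b), $F-s$ has no zeros on the circle, except $z=1$ when $s=1$. So the number of its zeros in the open disc is constant for $s<-1/n$, and also for $1/n<s<1$. It is zero for $|s|\ge1$. For $s$ slightly less than $1$ it is at most one, because the only zero of $F-1$ in the closed disc is the simple zero $z=1$. Non-real zeros come in pairs, so $F\ne s$ in the open upper half-disc.

By Hurwitz's theorem, $H$ takes no non-zero real value in the open first quadrant. Being an open map, it does not vanish there either. Hence $\Im H$ has constant sign in the quadrant. The sign is positive, since $\Im H(\omega)>0$ for small $\omega>0$.

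Now \eqref{H} and the symmetry $H(-\omega)=\overline{H(\omega)}$ say that $E(\zeta)=1+i\lambda\zeta H(\zeta)$ is bounded by $1$ on the real line. This function has exponential type at most $1$, and $|E'(0)|=\lambda>1$. This contradicts \eqref{bern}.
\end{proof}

\begin{corollary}
For $\mu,\nu\ge1$, the least $n$ for which some pure control of period $1$ is global for all maps with slopes in $[-\mu,\nu]$ is of order $\sqrt\mu+\min(\mu,\nu)$.
\end{corollary}

\begin{proof}
The upper bound follows from (i), and from (ii) with $d=\lfloor(n+1)/3\rfloor$. Part (iii) gives the lower bound of order $\min(\mu,\nu)$. Finally, by \cite[Theorem 2]{DKKS} (see also \cite[Theorem 5]{DHKKS}), $F$ takes on the circle a real value $-s\le-\tan^2\frac\pi{2(n+1)}$. A map equal to $-x/s$ near $0$ has a non-convergent sinusoidal trajectory. Hence $\mu<\cot^2\frac\pi{2(n+1)}$.
\end{proof}

So the quadratic range of negative slopes found in \cite{DKKS} survives globally, up to a constant factor, when the positive slopes are at most a small multiple of $n$.

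\subsection{$T=2$ case}

\begin{theorem}\label{two}
{\rm(i)} The control $x_k=\varepsilon f(x_{k-1})+(1-\varepsilon)x_{k-2}$ is global for all $L$-Lipschitz maps if $0<\varepsilon<1/(L^2+L+1)$.

{\rm(ii)} Let $\varepsilon=\log(n+1)/n$ and $\rho=(1-\varepsilon)^n$. The pure control of period $2$ with
$$
a_j=\frac{\varepsilon(1-\varepsilon)^{j-1}}{1-\rho},\qquad j=1,\dots,n,
$$
is global for all $L$-Lipschitz maps if $2L^2+2L+1<n/\log(n+1)$.

{\rm(iii)} All pure controls of period $2$ with $n$ coefficients have $\Gamma\le(4+o(1))n$.
\end{theorem}

Together with Lemma \ref{real}, this gives Theorem \ref{main}(b).

\begin{proof}
Put $d_k=x_k-x_{k-2}$. In both (i) and (ii),
$$
d_k=\varepsilon\bigl(f(x_{k-1})-x_{k-2}+e_k\bigr).
$$
Here $e_k=0$ in (i), while in (ii)
$$
e_k=\frac\rho{1-\rho}\bigl(f(x_{k-1})-f(x_{k-1-2n})\bigr).
$$
Since $\rho\le1/(n+1)$, we have $|e_k|\le\frac Ln\sum_{j=0}^{n-1}|d_{k-1-2j}|$. Consequently
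\begin{equation}\label{err}
\sum_{k\le N}e_k^2\le L^2\sum_{k\le N}d_k^2+O(1).
\end{equation}

Consider the points $P_m=(x_{2m},x_{2m+1})$ and the vectors $D_m=P_m-P_{m-1}$, $E_m=(e_{2m},e_{2m+1})$. For $0\le\tau\le1$, the field of Lemma \ref{green} satisfies
$$
V(P_{m-1}+\tau D_m)=(\varepsilon^{-1}-\tau)D_m-E_m+R,
$$
where the components of $R$ are
$$
f(x_{2m-1}+\tau d_{2m+1})-f(x_{2m-1}),\qquad f(x_{2m-2}+\tau d_{2m})-f(x_{2m}).
$$
Thus $|R|\le L|D_m|$. On this segment the integrand of Lemma \ref{green} is at least
$$
(\varepsilon^{-1}-1)|D_m|^2-(L+1)(L|D_m|+|E_m|)|D_m|.
$$
Close the path $P_1,\dots,P_N$ by one more segment, whose contribution is bounded. We get
$$
(\varepsilon^{-1}-1-L-L^2)\sum_{m\le N}|D_m|^2\le(L+1)\sum_{m\le N}|E_m||D_m|+O(1).
$$
In (i) the sum on the right vanishes. In (ii) it is at most $L\sum_{m\le N}|D_m|^2+O(1)$, by \eqref{err} and the inequality $2|E||D|\le L|D|^2+|E|^2/L$. In both cases the hypothesis gives $\sum|D_m|^2<\infty$, and Lemma \ref{conv} applies.

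For (iii), note that $F$ has degree at most $2n-1$. So \eqref{scalar} is the linear part of a pure control of period $1$ with $2n-1$ coefficients. Theorem \ref{one}(iii) with $\mu=\nu$ supplies a test pair of gain at most $(4+o(1))n$.
\end{proof}

For the control in (i), Lemma \ref{sin}(c) gives $\Gamma\le8/\varepsilon-3$. Thus the order $L^{-2}$ of the permitted $\varepsilon$ is exact.

\subsection{$T\ge3$ case}

\begin{theorem}\label{three}
There is an absolute constant $C$ such that $\Gamma<C$ for every control of period $T\ge3$.
\end{theorem}

Together with Lemma \ref{real}, this gives Theorem \ref{main}(c). We fix a control and assume, as we may, that $\Gamma>1/\delta$. Let $h$ be given by Lemma \ref{walk}.

Introduce the absolute constants
$$
\kappa=q/4,\qquad\eta=q^2,\qquad r=1+\eta^2,\qquad R=r+\eta/2,
$$
and a small parameter $\sigma>0$. The required smallness of $\sigma$ and the constants in $O(\cdot)$ may depend on the control, but on nothing else. Let $\varphi$ be the piecewise linear map of $J=[-\frac1{2\eta},R]$ into itself with the nodes
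$$
\begin{array}{c|ccccccc}
x&-\frac1{2\eta}&0&\eta&\frac12&1&r&R\\[2pt]\hline
\varphi(x)&\frac12+\sigma&1+\sigma&R&R&r&0&-\frac1{2\eta}
\end{array}
$$
Its Lipschitz constant is at most $2\eta^{-2}$. The affine functions
$$
\psi_0(x)=-\eta x,\qquad\psi_1(x)=1-x,\qquad\psi_2(x)=(x-r)/\eta
$$
map the intervals $J_0=[-\frac1{2\eta},0]$, $J_1=[\frac12,1]$, $J_2=[r,R]$ onto $[0,\frac12]$. They vanish at the \emph{corners} $c_0=0$, $c_1=1$, $c_2=r$. These indices are taken modulo $3$. We have
\begin{equation}\label{chart}
\psi_1\circ\varphi=\psi_0-\sigma\ \text{ on }J_0,\quad
\psi_2\circ\varphi=\psi_1\ \text{ on }J_1,\quad
\psi_0\circ\varphi=\psi_2\ \text{ on }J_2.
\end{equation}

Divide the residues $1,\dots,T$ into three consecutive blocks, each of length at least $\lfloor T/3\rfloor\ge T/5$. Number them $1,2,0$, and let $\beta(k)$ be the number of the block of $k$. A time is \emph{active} if its residue is the last one of a block. We study \eqref{lin} with
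\begin{equation}\label{model}
y_k=\varphi(x_k)\ \text{ at active times},\qquad y_k=x_k\ \text{ at other times}.
\end{equation}
A periodic solution which is not $T$-periodic is a test pair of gain at most $8\eta^{-6}$. So it suffices to find one, for some $\sigma$.

A trajectory is in \emph{position} $i$ at time $t$ if $x_k\in J_{\beta(k)+i}$ for $t-nT<k\le t$. The numbers $\psi_{\beta(k)+i}(x_k)$ are then its \emph{coordinates}. For $t$ divisible by $T$, put $W(t)=(x_{t-nT+1},\dots,x_t)$, and extend $W$ to real $t\ge0$ by linear interpolation. Let $K_i$ be the box of the states $W(0)$ in position $i$ with all coordinates in $[\kappa/4,3\kappa/4]$.

For $\sigma=0$ each position contains a segment of $T$-periodic solutions. For $\sigma>0$ the trajectory creeps along this segment to the corners and then falls towards the next position. The main point is that it does not overshoot the next segment.

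\begin{lemma}\label{transit}
Let $\sigma$ be small enough and $W(0)\in K_i$. Then there is $t^*\ge\kappa/(4\sigma)$ such that:

{\rm(a)} $W(t)\notin K_{i+2}$ for $0\le t\le t^*$;

{\rm(b)} $W(t)$ is interior to $K_{i+1}$ for $|t-t^*|\le T$;

{\rm(c)} if $i=0$, the last entry of $W(t)$ is less than $1-\kappa/2$ for $t<t^*$ and greater than $1-\kappa/2$ for $t^*<t\le t^*+T$.
\end{lemma}

\begin{proof}
Call $\beta(k)+i$ the \emph{type} of the time $k$.
\smallskip

{\it Step 1. The slow drift.} While the trajectory is in position $i$, its coordinates satisfy, by \eqref{chart},
\begin{equation}\label{drift}
u_k=\sum a_ju_{k-1-(j-1)T}+\sum b_ju_{k-jT}-\sigma g_k.
\end{equation}
Here $g_k=\sum a_j$ if $k-1$ is active of type $0$, and $g_k=0$ otherwise.

The lags which occur in \eqref{drift} have no common divisor $d>1$. Indeed, such a $d$ would be prime to $T$, and any non-constant $d$-periodic $x=y$ would be a test pair of gain $1$. So all characteristic roots of \eqref{drift}, except the simple root $1$, lie in the open unit disc. Consequently
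$$
u_k=A-\sigma(\gamma k+\omega_k)+O(\vartheta^k),
$$
where $\gamma>0$, $\vartheta<1$ and the $T$-periodic sequence $\omega_k$ depend only on the control and on $i$. In particular,
\begin{equation}\label{regular}
u_k<u_{k-T},\qquad u_k-u_{k-1}=O(\sigma)\qquad\text{for }k\ge\sigma^{-1/2}.
\end{equation}
Also $u_*-\sigma k\le u_k\le\frac12$, where $u_*$ is the least initial coordinate.

All this holds up to and including the first time $\tau$ with $u_\tau<0$. That time is finite, and $\tau\ge\kappa/(4\sigma)$. For $\tau-2nT<k\le\tau$, each $x_k$ is within $O(\sigma)$ of the corner of its type.

We shall use a formula for the later values. For an active $k$ whose block has length $m$, put $k'=k-Z_m$. This is a random active time of the preceding type. For an active $j$ of type $s$, put $\hat y_j=y_j$ if $j>\tau$ and $\hat y_j=c_{s+1}$ if $j\le\tau$. Then
\begin{equation}\label{mean}
x_k=\E\,\hat y_{k'}+O(\sigma)\qquad\text{for all active }k>\tau.
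\end{equation}
To see this, consider $\E\,\hat y_{k-Z_l}$ for every $k$, where $l$ is the place of $k$ in its block. By the definition of $\Phi$, these numbers obey the same averaging recursion as $x_k$, with the active outputs $\hat y$ in place of $y$. The initial data at time $\tau$ differ by $O(\sigma)$, and averaging does not increase the difference.
\smallskip

{\it Step 2. Leaving the corners.} Define the \emph{advance} of a value $x$ at a time of type $0,1,2$ as $x-c_0$, $x-c_1$, $c_2-x$ respectively. The advance of an active output is measured as for the next type. Let $\xi_k=x_k$ for $k\le\tau$. Continue $\xi$ by \eqref{lin} and \eqref{model}, but at the active times of type $0,1,2$ replace $\varphi$ by
\begin{gather*}
\varphi_0(x)=\min\bigl(\varphi(\min(x,\tfrac12)),\,r+\eta\kappa\bigr),\\
\varphi_1(x)=\varphi(\max(x,\tfrac12)),\qquad
\varphi_2(x)=\min(\varphi(x),\tfrac12).
\end{gather*}
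Each $\varphi_s$ agrees with $\varphi$ near $c_s$, and is non-decreasing in terms of advances. By \eqref{regular} and induction, the advance of $\xi_k$ is at least that of $\xi_{k-T}$ for all $k>\tau$. In particular, all advances are at least $-O(\sigma)$. Formula \eqref{mean} holds for $\xi$ and its own outputs.

Call an active time $k>\tau$ \emph{saturated} if it has type $0$ and $\varphi_0(\xi_k)=r+\eta\kappa$, or type $2$ and $\varphi_2(\xi_k)=\frac12$. We claim that such times exist. Otherwise $\xi$ converges, on the three types, to values $\xi^0\le\eta$, $\xi^1$ and $\xi^2\ge1$ with $\xi^{s+1}=\varphi(\xi^s)$. One of them has positive advance because $u_\tau<0$, and then so do all three. The slopes of $\varphi$ give
$$
\xi^1-1\ge\xi^0/2,\qquad r-\xi^2\ge\eta^{-2}(\xi^1-1),\qquad\xi^0\ge\eta^{-2}(r-\xi^2),
$$
which is impossible.

Let $t_0$ be the first saturated time. The modifications of $\varphi$ have no effect before $t_0$. Hence $x_k=\xi_k$ for $k\le t_0$, and
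\begin{equation}\label{reserve}
\hat y_j\le\tfrac12\qquad\text{for all active }j<t_0\text{ of type }2.
\end{equation}
By monotonicity, all later active times of the same type as $t_0$ are saturated too.

Suppose that from a time $t>\tau$ on, the active outputs of $\xi$ of one type have advance at least a fixed $\alpha>0$. Since $\Prob(Z_m\le h)\ge\delta$ for $m\le T$, formula \eqref{mean} shows that from $t+h$ on, the active values of the next type have advance at least $\delta\alpha/2$. This gives three implications, each with a delay of at most $h$.
\begin{itemize}
\item If type $2$ is saturated, then $\xi_k\ge\delta/4\ge\eta$ at type $0$, and type $0$ is saturated.
\item If type $0$ is saturated, then $\xi_k-1\ge\delta\eta\kappa/2\ge\eta^2$ at type $1$. The outputs there have advance at least $\delta\kappa/(2\eta)$.
\item In the latter case $r-\xi_k\ge\delta^2\kappa/(4\eta)>r$ at type $2$, and type $2$ is saturated.
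\end{itemize}
Put $t_1=t_0+3h$. We conclude that at the active times $k\ge t_1$ of type $0,1,2$ respectively,
\begin{equation}\label{lower}
\xi_k\ge\eta,\qquad\xi_k\ge r,\qquad\xi_k\le0.
\end{equation}
\smallskip

{\it Step 3. There is no overshoot.} Let $t_2=t_1+\lfloor\sigma^{-1/2}\rfloor$. We prove by induction on $k\in(\tau,t_2]$ that the advance of $x_k$ is at least that of $\xi_k$, and that
\begin{equation}\label{margin}
x_k\le1-\kappa\qquad\text{if $k$ is active of type }0.
\end{equation}
Assume both statements before time $k$. We have $\varphi\ge\varphi_0$ for $x\le1-\kappa$, $\varphi=\varphi_1$ for $x\ge\frac12$, and $\varphi\ge\varphi_2$ everywhere. So the earlier outputs of $x$ have at least the advances of those of $\xi$. This gives the first statement at time $k$.

For the second one we use the coordinates of position $i+1$. For an active $j$ of type $s$, put
$$
\bar u_j=\psi_{s+1}(x_j),\qquad v_j=\psi_{s+2}(\hat y_j).
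$$
By \eqref{mean}, $\bar u_j=\E v_{j'}+O(\sigma)$ for $j>\tau$. For active $j<k$ we have three estimates.
\begin{itemize}
\item Always $v_j\ge-2\eta$. For types $1$ and $2$ this follows from $\hat y_j\le R$. For type $0$ it follows from $\hat y_j\ge1-O(\sigma)$.
\item If $j<t_0$ has type $2$, then $v_j\ge\frac12$ by \eqref{reserve}.
\item If $j\ge t_1$, then $v_j\ge\min(\bar u_j,\frac12)-\sigma$. Indeed, by \eqref{lower} and the induction hypothesis, $x_j$ lies in $[\eta,1-\kappa]$, $J_2$ or $J_0$ according to its type. Now use \eqref{chart} and the equality $\varphi=R$ on $[\eta,\frac12]$.
\end{itemize}

Consider the random chain $j,j',j'',\dots$ with independent increments. Let $j^*$ be its first member after $j$ which is less than $t_1$. The quantity $\E\min(v_{j^*},\frac12)$ is at most $\frac12$. So the third estimate and induction on $j\in(\tau,k]$ give
$$
\bar u_j\ge\E\min(v_{j^*},\tfrac12)-O(\sigma)\bigl(1+(j-t_1)_+\bigr).
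$$
Let $k$ be active of type $0$, and let $m$ be the length of its block. Its chain contains the consecutive members $k-Z_{lT}$ and $k-Z_{lT+m}$, of types $0$ and $2$. By Lemma \ref{walk} with $s=(k-t_1)_+$, with probability at least $q$ the time $k^*$ has type $2$ and is less than $t_1-3h=t_0$. The first two estimates now yield
$$
1-x_k=\bar u_k\ge q/2-2\eta-O(\sigma^{1/2})\ge\kappa.
$$
This completes the induction.
\smallskip

{\it Step 4. Arrival.} On $[t_1,t_2]$ the active outputs of type $0$ satisfy $\kappa\le v_j\le\frac12$. Each block averages its input, and forgets its past exponentially fast because $\sum b_j<1$.

Divide $[t_1,t_2]$ into four equal parts. After the first part, the new coordinates on the whole block of type $1$ are in $[\kappa-o(1),\frac12]$; the upper bound only says that $x_k\in J$. After the second part, the same holds on the block of type $2$. Its active outputs satisfy $\kappa-o(1)\le v_j\le\frac12-\sigma$. After the third part, the new coordinates on the block of type $0$ are therefore in $[\kappa-o(1),\frac12-\sigma+o(\sigma)]$. Thus at time $t_2$ the trajectory is in position $i+1$, with all coordinates greater than $3\kappa/4$.

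Step 1 now applies to position $i+1$. The coordinates stay above $2\kappa/3$ until \eqref{regular} holds on the whole state. After that they decrease strictly along each residue class, and differ from each other by $O(\sigma)$. Let $t^*$ be the time at which the coordinate of the last entry of $W$ passes $\kappa/2$. Then (b) holds.

The active entries of type $0$ are at most $O(\sigma)$ until $\tau$, at most $1-\kappa$ until $t_2$, and in $J_1$ from then until $t^*+T$. In $K_{i+2}$ they would be at least $r$, so (a) holds. If $i=0$, the last entry of $W$ is active of type $0$, and (c) follows as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let Lemma \ref{transit} hold for $0<\sigma\le\sigma_+$ and all $i$. Let $\Sigma$ be the compact convex set of the states in $K_1$ with last entry $1-\kappa/2$. Start from $W(0)=w\in\Sigma$ and apply the lemma three times, restarting each time at a multiple of $T$ in $[t^*,t^*+T]$. The trajectory goes to $K_2$ avoiding $K_0$, then to the interior of $K_0$ avoiding $K_1$, and then crosses $\Sigma$ at an interior point of $K_1$. By (c), the time of this crossing is
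$$
\mathcal T(w,\sigma)=\min\{t:\ W(t)\in\Sigma\ \text{ and }\ W(t')\in K_0\text{ for some }t'\le t\}.
$$
On bounded time intervals $W$ depends continuously on $(w,\sigma)$. The function $\mathcal T$ is lower semicontinuous because $\Sigma$ and $K_0$ are closed. It is upper semicontinuous because the visit to the interior of $K_0$ and the strict crossing survive small perturbations. Moreover, $\mathcal T\ge\kappa/(4\sigma)$.

Choose a multiple $N$ of $T$ with $N>\max_\Sigma\mathcal T(\cdot,\sigma_+)$. Then choose $\sigma_-\in(0,\sigma_+)$ with $\kappa/(4\sigma_-)>N$. Compose the map
$$
(w,\sigma)\mapsto\bigl(W(N),\ \sigma+\mathcal T(w,\sigma)-N\bigr)
$$
with the nearest-point projection onto $\Sigma\times[\sigma_-,\sigma_+]$. By Brouwer's theorem the composition has a fixed point $(w,\sigma)$.

If $\mathcal T>N$ at this point, then $\sigma=\sigma_+$. If $\mathcal T<N$, then $\sigma=\sigma_-$. Both cases contradict our choices, so $\mathcal T=N$. Hence $W(N)\in\Sigma$, and therefore $W(N)=w$. The solution is $N$-periodic. It is not $T$-periodic, since it visits both $K_1$ and $K_0$. Thus $\Gamma\le8\eta^{-6}$.
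\end{proof}

\section{Global stabilization of chaos}

\subsection{The logistic map} Let $f(x)=4x(1-x)$ on $[0,1]$, so that $L=4$. By Theorem \ref{one}(i), every trajectory of
$$
x_k=\tfrac15\bigl(f(x_{k-1})+\dots+f(x_{k-5})\bigr)
$$
converges to $0$ or to $3/4$. Since $f(x)\ge2x$ near $0$, the first case occurs only if the trajectory eventually vanishes. Also $x_k=0$ only if the five preceding values lie in $\{0,1\}$, and $x_k=1$ only if they all equal $\frac12$. So a vertex of the cube $[0,1]^5$ can be reached only from a vertex. The domain of attraction of $3/4$ is therefore the whole cube without its vertices.

For period two, Theorem \ref{two}(i) shows that Morg\"ul's control is global for this map whenever $0<\varepsilon<1/21$.

\subsection{The locally optimal controls} The extremal controls of \cite{DKKS} are far from optimal for the global problem. For $T=1$ their polynomial $F$ is real at $e^{3\pi i/(n+1)}$, and its value there tends to
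$$
\pi\int_0^1(1-s)\sin\pi s\,\cos3\pi s\,ds=-\frac18.
$$
For $T=2$ it is real at $e^{2\pi i/n}$, and the value tends to
$$
-\left(2\int_0^1(1-s)\sin2\pi s\,ds\right)^2=-\frac1{\pi^2}.
$$
By Lemma \ref{sin}(b), $\Gamma\le8+o(1)$ and $\Gamma\le\pi^2+o(1)$ respectively. The resulting spurious cycles are exponentially stable, so sufficiently small changes of the coefficients do not remove them.

\section{Cycles of arbitrary length}

Theorem \ref{three} concerns controls which act in the same way at every step. The obstruction disappears if the control acts once per period. Let $x_k=f(x_{k-1})$ for $T\nmid k$, and
$$
x_k=\sum_{j=1}^na_jf(x_{k-1-(j-1)T})\qquad\text{for }T\mid k.
$$
After the initial segment, $(x_{mT})$ is a trajectory of a pure control of period $1$ for $f^{(T)}$. This reduction to an iterate was proposed in \cite{DKKS}. By Theorem \ref{one}, every trajectory of every $L$-Lipschitz map now converges to a $T$-periodic orbit, provided that the coefficients are equal and $n>L^T$. With the coefficients of Theorem \ref{one}(ii) for $d=3$, it is enough that $n\ge8$ and $2n-5>L^T$.

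\section{Conclusion}

Additional delays enlarge without bound the range of negative multipliers which can be stabilized locally, for every period. Globally they can do the same for the Lipschitz constant only when $T=1$ or $T=2$. For $T\ge3$, stable spurious cycles appear at bounded slopes for all controls \eqref{loop}. For all large $T$ they appear already for maps with $|f'|\le2$.

Three questions remain open. The bounds for $L_n(2)^2$ differ by a factor of order $\log n$. The constant given by the proof of Theorem \ref{three}, $C=10^{577}$, is surely far from the best one, and it would be interesting to find $\sup_nL_n(3)$. Finally, our proofs use the signs of the coefficients. We do not know whether negative coefficients, which make sense for maps of the whole line, remove the obstruction for $T\ge3$.

\end{document}
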